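\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\proba}{\mathbb P}
\newcommand{\esp}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\calM}{\mathcal M}
\newcommand{\calR}{\mathcal R}
\newcommand{\calK}{\mathcal K}
\newcommand{\calG}{\mathcal G}
\newcommand{\sfN}{\mathsf N}
\newcommand{\weakto}{\Rightarrow}
\newcommand{\ind}[1]{{\bf 1}_{\{#1\}}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Coro}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Assump}[Thm]{Assumption}
\numberwithin{equation}{section}

\begin{document}\sloppy

\title[Sharp thresholds for aggregated random sup-measures]{Sharp thresholds and a phase transition for Choquet random sup-measures with aggregations}
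\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choquet random sup-measures with aggregations are known to describe the extremes of a sum of heavy-tailed rewards carried by random closed sets, if the number of rewards does not grow too fast. We give necessary and sufficient conditions for this convergence, for every tail index and every growth rate. For a class of models that includes the stable-regenerative and Karlin examples, we also find the limits at and beyond the threshold. At the threshold a new random sup-measure appears, in which each cluster of extremes is raised by a multiple of the square root of its dimension.
\end{abstract}
\keywords{random sup-measure, random closed set, regular variation, aggregated model, phase transition, Gaussian width}
\subjclass[2020]{Primary 60G70, 60F17; Secondary 60G15, 60G57}

\maketitle

\section{Introduction}

\subsection{Background}
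Under long-range dependence, one large value of a process may recur over a macroscopic, even fractal, set of times. The random sup-measures of O'Brien, Torfs and Vervaat \cite{OTV} record both the sizes of such values and their locations. Let $\{\Gamma_j\}_{j\in\N}$ be the increasing points of a unit-rate Poisson process on $(0,\infty)$. Let $\{\calR_j\}_{j\in\N}$ be i.i.d.~copies of a random closed set $\calR$, independent of these points. Placing the value $\Gamma_j^{-1/\alpha}$ on $\calR_j$ and taking maxima gives a Choquet random sup-measure \cite{MS}. Adding the values where the sets overlap gives
\begin{equation}\label{eq:M}
\calM(\cdot):=\sup_{t\in\cdot}\sum_{j=1}^\infty\Gamma_j^{-1/\alpha}\ind{t\in\calR_j}.
\end{equation}
Samorodnitsky and Wang \cite{SW} discovered this object for shifted stable-regenerative sets. Wang \cite{W} defined it in general and named it the \emph{Choquet random sup-measure (CRSM) with aggregations}.

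The main theorem of \cite{W} derives \eqref{eq:M} from the aggregated model
\begin{equation}\label{eq:model}
S_n(t):=\sum_{j=1}^{m_n}X_j\ind{t\in R_{n,j}},\qquad M_n(\cdot):=\max_{k/n\in\cdot}S_n(k/n).
\end{equation}
The rewards $X_j$ are i.i.d.~copies of a variable $X$ with tail index $\alpha>0$. The $R_{n,j}$ are i.i.d.~copies of a random set $R_n\subset\{0,\dots,n\}/n$, independent of the rewards. Suppose that finite intersections of the $R_{n,j}$ converge in law to those of the $\calR_j$, and that $p_n(t):=\proba(t\in R_n)$ is $O(n^{-c_0})$ locally uniformly. With $m_n\proba(X>a_n)\to1$, \cite[Theorem 3.2]{W} states that $M_n/a_n\weakto\calM$, provided that
\begin{equation}\label{eq:kappa}
m_n\le Cn^\kappa\quad\text{for some }\kappa<\frac{c_0}{1-1/\alpha},\qquad\text{if }\alpha\ge1.
\end{equation}
By \cite[Remark 3.10]{W}, a centering that depends on an auxiliary truncation level allows any growth for $\alpha<2$, and $\kappa<c_0/(1-2/\alpha)$ for $\alpha\ge2$. These conditions are sufficient. They do not say exactly when the convergence holds, or what replaces it when it fails.

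\subsection{Overview of main results}
We answer both questions.

\begin{enumerate}[(a)]
\item Theorem \ref{thm:iff} characterizes convergence to $\calM$ for all $\alpha>0$ and all $m_n\to\infty$. There are three conditions: on the intersections, on the drift, and on the expected maximum of the Gaussian process with covariance $\proba(s,t\in R_n)$. In particular, convergence of the intersections is necessary.

\item The polynomial decay of $p_n$ is not needed for $\alpha<1$. For $\alpha\ge1$ it cannot be replaced by any subpolynomial rate (Proposition \ref{prop:decay}).

\item Theorem \ref{thm:phase} identifies the limits in the remaining range of $m_n$, under a regularity assumption. We verify this assumption for the five random closed sets considered in \cite{W}.
\end{enumerate}

To illustrate (a), take one of these five examples with $p_n\asymp n^{-c_0}$, and let $\proba(|X|>x)\sim Cx^{-\alpha}$ and $\proba(X>x)\sim\mathsf p\proba(|X|>x)$. The criterion then reads as follows.
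\begin{equation}\label{eq:table}
\begin{array}{l|l}
\text{rewards}&M_n/a_n\weakto\calM\text{ if and only if}\\ \hline
\alpha<1&\text{(no restriction)}\\
\alpha=1,\ X\text{ symmetric}&\text{(no restriction)}\\
\alpha=1,\ \mathsf p\ne1/2&\log m_n=o(n^{c_0})\\
\alpha>1,\ \esp X\ne0&m_n=o(n^{c_0\alpha/(\alpha-1)})\\
1<\alpha<2,\ \esp X=0&\text{(no restriction)}\\
\alpha=2,\ \esp X=0&\log m_n=o(n^{c_0}/\log n)\\
\alpha>2,\ \esp X=0&m_n=o\big((n^{c_0}/\log n)^{\alpha/(\alpha-2)}\big)
\end{array}
\end{equation}

To illustrate (c), let $\calR$ be the shifted $\beta$-stable regenerative set, and take $m_n$ at the threshold in one of the last two rows. The limit of $M_n/a_n$ is then
\begin{equation}\label{eq:intro}
\sup_{J:\ \bigcap_{j\in J}\calR_j\cap\,\cdot\,\ne\emptyset}\Big(\sum_{j\in J}\Gamma_j^{-1/\alpha}+\theta\sqrt{1-|J|(1-\beta)}\Big)
\end{equation}
for an explicit $\theta>0$, where $J=\emptyset$ is allowed. The number under the square root is the dimension of the intersection. A location that collects many large rewards has to be chosen from a small set, and so it gains less from the fluctuations of the small rewards. Beyond the threshold the large rewards no longer matter, and the limit is an independently scattered Gumbel random sup-measure.

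\subsection{Comments}
\begin{Rem}
When $R_n$ is a single uniform point, the $S_n(t)$ are nearly independent random walks. For independent walks, Mikosch and Yslas \cite{MY} obtained Gumbel and Fr\'echet regimes from Nagaev's large deviation estimates; see also \cite{KP}. The dichotomy in that example should therefore not be regarded as new. Phase transitions for random sup-measures of other models were found in \cite{DW2,BW}. For lighter tails, the contribution of a smaller jump landing on the cluster of the largest ones was studied in \cite{CS,Chen}. That effect is close in spirit to the square-root term in \eqref{eq:intro}.
\end{Rem}

\begin{Rem}
From \cite{W} we borrow the truncation at a polynomially small level, the bound on the overlap of large rewards, the use of Bernstein's inequality, and the observation that a point selected from some of the sets is missed by the others. Lemma \ref{lem:UL}(ii) adapts an argument of \cite[Section 2]{SW}. Lemma \ref{lem:gauss} uses Lindeberg's method with a smooth maximum, as in \cite{Cha,CCK}. The Gaussian limits in Theorem \ref{thm:phase}(b) go back to \cite{Ber,MYl}. Our main additional step is to approximate the small rewards, in both directions, by a process that is independent of the large ones.
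\end{Rem}

Section \ref{sec:RSM} defines the limit objects. Section \ref{sec:iff} proves the criterion, Section \ref{sec:phase} treats the phase transition, and Section \ref{sec:ex} contains the examples. Results of \cite{W} are numbered as in its arXiv version.

\section{The limit random sup-measures}\label{sec:RSM}

\subsection{Background}
See \cite{OTV,V} for the facts recalled here. Let $E$ be $[0,1]$ with a finite, possibly empty, set removed. Let $\calK$ be the family of nonempty compact subsets of $E$, and $\calG_0$ the family of nonempty relatively open subsets with closure in $\calK$.

A sup-measure is a set function $m(A)=\sup_{t\in A}f(t)$, where $f:E\to[-\infty,\infty]$ is upper semicontinuous. We write $m^+$ for the sup-measure of $f\vee0$. The sup vague topology is the coarsest one for which $m\mapsto m(K)$ is upper semicontinuous for all $K\in\calK$ and $m\mapsto m(G)$ is lower semicontinuous for all $G\in\calG_0$. It is compact and metrizable. Identifying a closed set with the sup-measure of its indicator gives the Fell topology.

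\begin{Lem}\label{lem:UL}
Let $Q_n,Q$ be random sup-measures on one probability space, with $Q$ finite on $\calK$. Consider the conditions
\begin{align*}
{\rm(U)}\quad&\proba(Q_n(K)>Q(K)+\epsilon)\to0\quad\text{for all }K\in\calK,\ \epsilon>0,\\
{\rm(L)}\quad&\proba(Q_n(G)<Q(G)-\epsilon)\to0\quad\text{for all }G\in\calG_0,\ \epsilon>0.
\end{align*}
\begin{enumerate}[\rm(i)]
\item If {\rm(U)} and {\rm(L)} hold, then $Q_n\weakto Q$.
\item If {\rm(U)} holds and $Q_n\weakto Q$, then {\rm(L)} holds.
\end{enumerate}
\end{Lem}
\begin{proof}
(i) Consider the countably many $G\in\calG_0$ that are finite unions of intervals with rational endpoints. Every subsequence has a further subsequence along which, almost surely, $\limsup Q_n(\overline G)\le Q(\overline G)$ and $\liminf Q_n(G)\ge Q(G)$ for all these $G$. Approximating open sets from inside and compact sets from outside gives $Q_n\to Q$ along it.

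(ii) Let $\psi=\arctan$, and let $G'\in\calG_0$ have closure in $G$. Put $\Delta_n:=\psi(Q_n(G'))-\psi(Q(G))$. By (U), $\esp\Delta_n^+\to0$. By lower semicontinuity, $\liminf\esp\psi(Q_n(G'))\ge\esp\psi(Q(G'))$. Hence
\[
\limsup_{n\to\infty}\esp\big(\psi(Q(G))-\psi(Q_n(G))\big)^+\le\limsup_{n\to\infty}\esp\Delta_n^-\le\esp\psi(Q(G))-\esp\psi(Q(G')).
\]
The right-hand side tends to zero as $G'\uparrow G$.
\end{proof}

\subsection{Two families of limits}
Write $[\ell]=\{1,\dots,\ell\}$ and, for finite $J\subset\N$,
\[
\gamma_j:=\Gamma_j^{-1/\alpha},\qquad\gamma_J:=\sum_{j\in J}\gamma_j,\qquad\calR_J:=\bigcap_{j\in J}\calR_j,\qquad\calR_\emptyset:=E.
\]
The set $\calR$ is \emph{light} if $\proba(t\in\calR)=0$ for every $t\in E$. It has \emph{bounded overlap} if $\calR_{[r]}=\emptyset$ almost surely for some $r$. Bounded overlap implies lightness, and we assume it whenever $\alpha\ge1$.

The terms of \eqref{eq:M} with $j>\ell$ contribute at most
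\[
e_\ell:=\begin{cases}\sum_{j>\ell}\gamma_j&\text{if }\alpha<1,\\ r\gamma_{\ell+1}&\text{if }\alpha\ge1,\end{cases}
\]
and $e_\ell\to0$ almost surely. So the series in \eqref{eq:M} converges uniformly and is upper semicontinuous. It equals $0$ at uncovered points, where \cite{W} uses the value $-\infty$. Making the gap before $\Gamma_{\ell+1}$ large while fixing the other gaps shows that
\begin{equation}\label{eq:positive}
\proba(e_0<\epsilon)>0,\qquad\proba(\gamma_\ell>\epsilon,\ e_\ell<\epsilon/4)>0,\qquad\epsilon>0,\ \ell\in\N.
\end{equation}

For the second family, let $\alpha\ge1$, let $h:E\to(0,\infty)$ be continuous, and let $1=D_0\ge D_1\ge\dots\ge0$. For $\lambda\in\R$ and $\theta\ge0$ define
\begin{equation}\label{eq:critical}
\calM^{\lambda,\theta}(\cdot):=\sup_{t\in\cdot}\ \max_{J:\,t\in\calR_J}\Big(\gamma_J+\lambda h(t)+\theta\sqrt{D_{|J|}h(t)}\Big).
\end{equation}
Restricting the maximum to $J\subset[\ell]$ gives an upper semicontinuous function. Since $D_i$ is nonincreasing, the restriction changes the maximum by at most $e_\ell$. Thus \eqref{eq:critical} is a random sup-measure, and $\calM^{0,0}=\calM$.

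\section{A criterion for convergence}\label{sec:iff}

Let $T_n:=E\cap\{0,1/n,\dots,1\}$, and consider the model \eqref{eq:model} on $T_n$, with $R_n\subset T_n$ and empty sums equal to zero. For a function on $T_n$, $\max_A$ means the maximum over $T_n\cap A$. Put $R_{n,J}:=\bigcap_{j\in J}R_{n,j}$, with $R_{n,\emptyset}:=T_n$. Throughout, $\proba(|X|>x)$ is regularly varying with index $-\alpha$, and
\[
\lim_{x\to\infty}\frac{\proba(X>x)}{\proba(|X|>x)}=\mathsf p\in(0,1],\qquad m_n\to\infty,\qquad m_n\proba(X>a_n)\to1.
\]
The positive constants $c,C$ may change from line to line and may depend on the compact set under consideration. We write w.h.p.~for ``with probability tending to one''.

The rewards enter the criterion through
\[
d_n:=\frac{m_n}{a_n}\esp\big(X\ind{|X|\le a_n}\big),\qquad v_n^2:=\frac{m_n}{a_n^2}\esp\big(X^2\ind{|X|\le a_n}\big).
\]
Let $Z_n$ be a centered Gaussian process on $T_n$ with $\esp Z_n(s)Z_n(t)=\proba(s,t\in R_n)$. The sets enter through
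\[
p_n(K):=\max_Kp_n,\qquad w_n(K):=\esp\max_K|Z_n|,
\]
both taken to be zero if $T_n\cap K=\emptyset$. The standard bound on Gaussian maxima gives
\begin{equation}\label{eq:w}
\sqrt{2p_n(K)/\pi}\le w_n(K)\le\sqrt{2p_n(K)\log(2n+2)}.
\end{equation}
We also consider the centered model
\[
\xi_n(t):=\frac{S_n(t)}{a_n}-d_np_n(t),\qquad M_n^{\rm c}(\cdot):=a_n\max_{t\in\cdot}\xi_n(t).
\]

\begin{Assump}\label{ass:1}
We have $R_n\weakto\calR$, and $\calR$ is light. If $\alpha\ge1$, then moreover $\calR$ has bounded overlap, and there is $c_0>0$ such that $p_n(K)\le Cn^{-c_0}$ for each $K\in\calK$.
\end{Assump}

\begin{Thm}\label{thm:iff}
Let Assumption \ref{ass:1} hold.
\begin{enumerate}[\rm(a)]
\item We have $M_n^+/a_n\weakto\calM$ if and only if the following three conditions hold.
\begin{itemize}
\item[\rm(I)] For all $\ell\in\N$ and $\epsilon>0$, $\{t\in R_{n,[\ell]}:d_np_n(t)\ge-\epsilon\}\weakto\calR_{[\ell]}$.
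\item[\rm(D)] For all $K\in\calK$, $d_n^+p_n(K)\to0$.
\item[\rm(G)] If $\alpha\ge2$ and $\esp X=0$, then $v_nw_n(K)\to0$ for all $K\in\calK$.
\end{itemize}
\item We have $(M_n^{\rm c})^+/a_n\weakto\calM$ if and only if
\begin{equation}\label{eq:inter}
R_{n,[\ell]}\weakto\calR_{[\ell]}\quad\text{for all }\ell\in\N
\end{equation}
and, in the case $\alpha\ge2$, $v_nw_n(K)\to0$ for all $K\in\calK$.
\end{enumerate}
If $\calR$ hits every $G\in\calG_0$ with positive probability, both statements also hold without positive parts. They then remain true if the maxima are restricted to points covered by some $R_{n,j}$, as in \cite{W}.
\end{Thm}

\begin{Rem}\label{rem:iff}
\begin{enumerate}[(i)]
\item Assumption 3.1 of \cite{W} consists of the lattice condition, \eqref{eq:inter}, and the polynomial decay, which we read as covering the endpoints $0,1$ when they lie in $E$. It implies Assumption \ref{ass:1}, because $\proba(R_{n,[r]}\cap K\ne\emptyset)\le Cn^{1-rc_0}$. We have $|d_n|\le m_n^{(1-1/\alpha)^++o(1)}$ and $v_n^2\le m_n^{(1-2/\alpha)^++o(1)}$, and $d_n$ is bounded if $\alpha<1$. So \eqref{eq:kappa} then implies (I), (D) and (G).

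\item The condition that $\calR$ hit every open set with positive probability is also imposed within the proof in \cite{W}. Without it, an open set may be missed by $\calR$ and still be hit by some of the $m_n$ copies of $R_n$. Taking positive parts removes the resulting ambiguity between $0$ and $-\infty$.

\item If $d_n\ge0$, or if $d_np_n(K)\to0$ for all $K$, then (I) is just \eqref{eq:inter}. A negative drift need not be small everywhere. It only has to be small on enough of each intersection.

\item Condition (G) cannot be expressed through the order of $p_n$. Let $\beta\in(0,1)$, and let $R_n$ be $T_n$ with probability $n^{-\beta}$ and a uniform point otherwise. Then $p_n\sim n^{-\beta}$ and $w_n([0,1])\asymp n^{-\beta/2}$. The Karlin sets of Section \ref{sec:ex} also have $p_n\sim n^{-\beta}$, but their width is larger by a factor of order $\sqrt{\log n}$.
\end{enumerate}
\end{Rem}

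We give no criterion for $\alpha\ge1$ without polynomial decay. The next result shows that the criterion above is false there, even if $m_n$ grows slowly.

\begin{Prop}\label{prop:decay}
Let $\alpha\ge1$, $E=[0,1]$, and let $\calR$ be a single uniform point. Let $q_n\in(0,1)$ satisfy $\log q_n=o(\log n)$. There exist $m_n\to\infty$ and $R_n\weakto\calR$, with $m_n\le\log n$ and $p_n(E)\le q_n$ for large $n$, such that {\rm(I)}, {\rm(D)} and {\rm(G)} hold, but $M_n(G)/a_n\to\infty$ in probability for every $G\in\calG_0$.
\end{Prop}

\subsection{Decoupling the large rewards}
Suppose first that $\alpha\ge1$. Increase $r$ so that $r>2/c_0$, and set
\[
\delta_n:=n^{-c_0/(2\alpha+2)},\qquad I:=\{j\le m_n:|X_j|>\delta_na_n\},\qquad\nu_n:=\esp|I|.
\]
By Potter's bound \cite{BGT}, $\proba(|X|>\delta x)\le C\delta^{-\alpha-1}\proba(|X|>x)$ for all $\delta\in(0,1]$ and $x\ge x_0$. (If $\delta x<x_0$, apply the bound with $x_0/x$ in place of $\delta$ and enlarge $C$.) Therefore
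\begin{equation}\label{eq:nu}
\nu_n\le Cn^{c_0/2},\qquad\nu_np_n(K)\le Cn^{-c_0/2}.
\end{equation}

Let $X_j'$ have the law of $X$ given $|X|\le\delta_na_n$, with $X_j'=0$ if this event is null. Let $R_{n,j}'$ be copies of $R_n$. All these variables are independent of each other and of the model. Put $(\wt X_j,\wt R_{n,j}):=(X_j',R_{n,j}')$ for $j\in I$, and $(\wt X_j,\wt R_{n,j}):=(X_j,R_{n,j})$ otherwise. Define
\begin{equation}\label{eq:W}
W_n(t):=\frac1{a_n}\sum_{j=1}^{m_n}\Big(\wt X_j\ind{t\in\wt R_{n,j}}-p_n(t)\esp\wt X_1\Big).
\end{equation}
This is a sum of i.i.d.~centered vectors with entries bounded by $2\delta_n$. Let $\wt d_n:=m_n\esp\wt X_1/a_n$ and $\wt v_n^2:=m_n\esp\wt X_1^2/a_n^2$. The variables $\wt X_j$ and $X_j\ind{|X_j|\le a_n}$ are bounded by $a_n$ and agree unless $j\in I$. Hence
\begin{equation}\label{eq:tilde}
|\wt d_n-d_n|\le2\nu_n,\qquad|\wt v_n^2-v_n^2|\le\nu_n.
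\end{equation}
For $\alpha<1$ we simply take $I:=[m_n]$ and $W_n:=0$.

\begin{Prop}\label{prop:dec}
Under Assumption \ref{ass:1}, the models for all $n$, the processes $W_n$, the family $\{(\Gamma_j,\calR_j)\}$ and further random sets $\wh R_{n,j}$ can be realized on one probability space so that the following hold for every $K\in\calK$.
\begin{enumerate}[\rm(i)]
\item For each $n$, the sets $\wh R_{n,j}$, $j\in\N$, are i.i.d.~copies of $R_n$, independent of $W_n$. For each $j$, $\wh R_{n,j}\to\calR_j$ almost surely. The collection of all these sets is independent of $\{\Gamma_j\}$.
\item For every $\ell$, uniformly in $t\in T_n\cap K$,
\[
\xi_n(t)\le W_n(t)+\sum_{j\le\ell}\gamma_j\ind{t\in\wh R_{n,j}}+e_\ell+o_\proba(1).
\]
\item Let $J\subset\N$ be finite, possibly empty. Let $t_n\in\wh R_{n,J}\cap K$ be a function of $W_n$ and $\{\wh R_{n,j}\}_{j\in J}$, defined on an event determined by them. On that event,
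\[
\xi_n(t_n)=W_n(t_n)+\gamma_J+o_\proba(1).
\]
\item If $\alpha\ge1$, then $\max_K|\xi_n-W_n|$ is tight. Moreover, there is a set $H_n\subset T_n\cap K$, independent of $W_n$, such that w.h.p.~$|H_n|\le n^{1-c}$ and $|\xi_n-W_n|\le Cn^{-c}$ on $(T_n\cap K)\setminus H_n$.
\end{enumerate}
\end{Prop}
\begin{proof}
List the values $X_j/a_n$, $j\in I$, as $\eta_{n,1}\ge\dots\ge\eta_{n,|I|}$, breaking ties by label. Let $\wh R_{n,1},\dots,\wh R_{n,|I|}$ be their sets. For $j>|I|$, put $\eta_{n,j}:=0$ and let $\wh R_{n,j}$ be fresh copies of $R_n$. Conditioning on $I$ and $\{X_j\}_{j\in I}$ shows that $\{\eta_{n,j}\}_j$, $\{\wh R_{n,j}\}_j$ and $W_n$ are independent, and that the sets are i.i.d.

Convergence of upper order statistics \cite{Res} gives $\{\eta_{n,j}\}_j\weakto\{\gamma_j\}_j$ in $\R^\N$. Also $\max_j|\eta_{n,j}|$ is tight. Apply Skorokhod's theorem separately to the rewards and to the sets, take the product space, and sample the remaining variables from their conditional laws. This gives (i), and $\eta_{n,j}\to\gamma_j$ almost surely.

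Let $\alpha\ge1$. The probability that some point of $T_n\cap K$ lies in $r$ of the sets $R_{n,j}$, $j\in I$, is at most $(n+1)(\nu_np_n(K))^r$. This tends to zero by \eqref{eq:nu}. The same holds for the sets $R_{n,j}'$, $j\in I$. We have the identity
\[
\xi_n(t)-W_n(t)-\sum_j\eta_{n,j}\ind{t\in\wh R_{n,j}}=(\wt d_n-d_n)p_n(t)-\frac1{a_n}\sum_{j\in I}X_j'\ind{t\in R_{n,j}'}.
\]
By \eqref{eq:tilde}, w.h.p.~the right-hand side is bounded on $K$ by $2\nu_np_n(K)+r\delta_n\le Cn^{-c}$ in absolute value. The terms with $j>\ell$ on the left sum to at most $r\eta_{n,\ell+1}^+$ w.h.p., which gives (ii). By independence, the probability that $t_n\in\wh R_{n,j}$ for some $j\le|I|$ outside $J$ is at most $\nu_np_n(K)$, which gives (iii). For (iv), take $H_n:=K\cap\bigcup_{j\le|I|}\wh R_{n,j}$ and use $\esp|H_n|\le(n+1)\nu_np_n(K)$.

Now let $\alpha<1$. Then $p_n(K)\to0$. Otherwise $p_n(t_n)\ge c$ and $t_n\to t$ along a subsequence. Then $\calR$ would hit every compact neighborhood of $t$ with probability at least $c$, contradicting lightness. By Karamata's theorem,
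\[
\esp\sum_j|\eta_{n,j}|\ind{|\eta_{n,j}|\le x}\to Cx^{1-\alpha},\qquad x>0.
\]
It follows that $d_n$ is bounded, that $\sum_j|\eta_{n,j}|$ is tight, and that $\sum_{j>\ell}\eta_{n,j}^+\to e_\ell$ in probability. This gives (ii). Finally, given $\{\eta_{n,j}\}_j$, the mean of $\sum_{j\notin J}|\eta_{n,j}|\ind{t_n\in\wh R_{n,j}}$ is at most $p_n(K)\sum_j|\eta_{n,j}|$. This gives (iii).
\end{proof}

We work on this probability space from now on. By (i) and compactness, almost surely, for all $K\in\calK$ and finite $J$,
\begin{equation}\label{eq:usc}
\calR_J\cap K=\emptyset\quad\text{implies}\quad\wh R_{n,J}\cap K=\emptyset\text{ for all large }n.
\end{equation}

\subsection{The small rewards}
\begin{Lem}\label{lem:bern}
Let $K\in\calK$. If $\alpha<2$, then $\max_K|W_n|\to0$ in probability. If $\alpha\ge2$ and $\esp X\ne0$, then $\max_K|W_n|/(1+|d_n|p_n)\to0$ in probability.
\end{Lem}
\begin{proof}
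We may assume $\alpha\ge1$. The variance of $W_n(t)$ is at most $(v_n^2+\nu_n)p_n(t)$. By Bernstein's inequality \cite{BLM} and a union bound, w.h.p.
\[
|W_n(t)|\le Cv_n\sqrt{p_n(t)\log n}+Cn^{-c}\quad\text{for all }t\in T_n\cap K.
\]
For $\alpha<2$, Karamata's theorem shows that $v_n$ is bounded, and we are done. For $\alpha\ge2$ and $\esp X\ne0$, it suffices to show that
\begin{equation}\label{eq:vd}
v_n^2p_n(t)\log n=o\big(1+|d_n|p_n(t)\big)\quad\text{uniformly on }K.
\end{equation}
Along those $n$ with $m_n\le n^{c_0/2}$, this follows from $v_n^2\le m_n$. Along the others, $a_n\ge n^c$ eventually. Since $\esp(X^2\ind{|X|\le a_n})\le a_n^{1/2}\esp|X|^{3/2}$, we then have $v_n^2/|d_n|\le Ca_n^{-1/2}=o(1/\log n)$.
\end{proof}

The remaining case needs a Gaussian approximation that is valid for every $m_n$.

\begin{Lem}\label{lem:gauss}
Let $\alpha\ge1$, $K\in\calK$ and $s_n:=v_n\sqrt{p_n(K)}$. For either sign,
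\begin{equation}\label{eq:gauss}
\Big|\esp\phi\big(\max_A(\pm W_n+f)\big)-\esp\phi\big(\max_A(v_nZ_n+f)\big)\Big|\le Cn^{-c}(1+s_n),
\end{equation}
uniformly over nonempty $A\subset T_n\cap K$, functions $f:A\to\R$ and $1$-Lipschitz $\phi:\R\to\R$. In particular, with $\omega_n(A):=\esp\max_AZ_n$,
\begin{equation}\label{eq:conc}
\esp\big|\max_AW_n-v_n\omega_n(A)\big|\le s_n+Cn^{-c}(1+s_n).
\end{equation}
\end{Lem}
\begin{proof}
The two signs are treated alike. Put $\wt s_n:=\wt v_n\sqrt{p_n(K)}$, so that $\wt s_n\le s_n+C$, and put $b:=\delta_n^{-1/3}/(1+\wt s_n)$. For $x\in\R^A$ let
\[
F(x):=\frac1b\log\sum_{t\in A}e^{b(x_t+f(t))},\qquad\pi_t(x):=e^{b(x_t+f(t)-F(x))}.
\]
Smoothing $\phi$ by convolution gives $\phi_b$ with $|\phi_b-\phi|\le1/b$ and $|\phi_b^{(i)}|\le Cb^{i-1}$ for $i=1,2,3$. The function $\Psi:=\phi_b\circ F$ satisfies
\begin{equation}\label{eq:smooth}
\big|\Psi(x)-\phi\big(\max_A(x+f)\big)\big|\le\frac{1+\log(n+1)}b\le Cn^{-c}(1+s_n).
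\end{equation}

The $i$-th derivative of $F$ in direction $z$ is $b^{i-1}$ times the $i$-th cumulant of $t\mapsto z_t$ under the probability $\pi(x)$. By H\"older's inequality, $|\partial_z^3\Psi(x)|\le Cb^2\sum_t\pi_t(x)|z_t|^3$. Also $\pi_t(x+z)\le e^{2b\|z\|_\infty}\pi_t(x)$. Let $z,z'$ be centered random vectors with the same covariance, with entries bounded by $4/b$, and independent of a random vector $x$. Taylor's formula then gives
\begin{equation}\label{eq:swap}
|\esp\Psi(x+z)-\esp\Psi(x+z')|\le Cb^2\max_t\esp\big(|z_t|^3+|z_t'|^3\big).
\end{equation}

Let $\zeta_j$ be i.i.d.~copies of a summand of $W_n$, and let $W^{(i)}:=2^{-i/2}\sum_{j\le2^im_n}\zeta_j$. We pass from $W^{(i)}$ to $W^{(i+1)}$ by replacing the terms $2^{-i/2}\zeta_j$, one at a time, by $2^{-(i+1)/2}(\zeta_j'+\zeta_j'')$, where $\zeta_j',\zeta_j''$ are fresh copies. Since $b\delta_n\le1$, \eqref{eq:swap} applies. Each of the $2^im_n$ replacements costs at most $Cb^22^{-3i/2}\delta_n\wt s_n^2/m_n$. As $i\to\infty$, $W^{(i)}$ converges in law, with bounded second moments, to a Gaussian vector $W^*$ with the covariance of $W_n$. Summing over $i$,
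\begin{equation}\label{eq:lind}
|\esp\Psi(W_n)-\esp\Psi(W^*)|\le Cb^2\delta_n\wt s_n^2\le C\delta_n^{1/3}.
\end{equation}

The covariance of $W^*$ is $\wt v_n^2\proba(s,t\in R_n)-\wt d_n^2p_n(s)p_n(t)/m_n$. So $\wt v_nZ_n$ has the law of $W^*+\wt d_nm_n^{-1/2}p_n\sfN$, where $\sfN$ is an independent standard normal variable. In this coupling, $\wt d_n^2/m_n\le\wt v_n^2$ and \eqref{eq:w}, \eqref{eq:nu}, \eqref{eq:tilde} give
\[
\esp\max_K|W^*-v_nZ_n|\le\wt v_np_n(K)+\sqrt{\nu_n}\,w_n(K)\le Cn^{-c}(1+s_n).
\]
Together with \eqref{eq:smooth} and \eqref{eq:lind}, this proves \eqref{eq:gauss}. For \eqref{eq:conc}, take $f=0$ and $\phi(x)=|x-v_n\omega_n(A)|$. The variance of the maximum of a Gaussian vector is at most the largest variance of a coordinate \cite[Theorem 5.8]{BLM}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:iff}}
We prove (a) and (b) together. Let $g_n:=d_np_n$ in (a) and $g_n:=0$ in (b), and read (I) and (D) with $g_n$ in place of $d_np_n$. Let $Q_n$ be the positive part of the sup-measure of $\xi_n+g_n$. By the \emph{Gaussian case} we mean that $\alpha\ge2$ and, in (a), also $\esp X=0$. In this case $g_n\to0$ uniformly on compact sets, because $d_n$ is bounded by Karamata's theorem when $\esp X=0$.

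\medskip\noindent\emph{Step 1. In the Gaussian case, $Q_n\weakto\calM$ implies $v_nw_n(K)\to0$.}
We first show that $s_n\to0$. Otherwise, along a subsequence, $s_n\ge s>0$ and a maximizer $t_n$ of $p_n$ on $K$ converges to some $t_*$. Lemma \ref{lem:gauss} with $A=\{t_n\}$ gives $W_n(t_n)/s_n\weakto\sfN$. Apply Proposition \ref{prop:dec}(iii) with $J=\emptyset$ and the portmanteau theorem. For every compact neighborhood $K'$ of $t_*$,
\[
\proba(\calM(K')\ge s/2)\ge\limsup_{n\to\infty}\proba(Q_n(K')\ge s/2)\ge\proba(\sfN>1).
\]
As $K'$ shrinks, $\calM(K')$ decreases to $\calM(\{t_*\})$, which is zero almost surely by lightness. This is a contradiction.

Now apply \eqref{eq:conc}, and Proposition \ref{prop:dec}(iii) at the leftmost maximizer of $W_n$ on $K$. We get $Q_n(K)\ge v_n\omega_n(K)-o_\proba(1)$. If $v_n\omega_n(K)\ge2\epsilon$ along a subsequence, then $\calM(K)\ge\epsilon$ almost surely. This contradicts \eqref{eq:positive}, since $\calM(K)\le e_0$. So $v_n\omega_n(K)\to0$. Finally, $\max_K|Z_n|\le|Z_n(t)|+\max_KZ_n-\min_KZ_n$ for any $t\in T_n\cap K$, whence $v_nw_n(K)\le s_n+2v_n\omega_n(K)\to0$.

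\medskip
We may therefore assume, for both directions, that $v_nw_n(K)\to0$ in the Gaussian case. Then $s_n\to0$ by \eqref{eq:w}, and $\max_K|W_n|\to0$ in probability by \eqref{eq:gauss}. With Lemma \ref{lem:bern}, we have in all cases
\begin{equation}\label{eq:star}
\max_K\frac{|W_n|}{1+|g_n|}\to0\quad\text{in probability, for all }K\in\calK.
\end{equation}

\medskip\noindent\emph{Step 2. $Q_n\weakto\calM$ implies {\rm(D)}.}
Suppose that $g_n(t_n)\ge2\epsilon$ along a subsequence, with $t_n\in T_n\cap K$. By \eqref{eq:star} and Proposition \ref{prop:dec}(iii), $Q_n(K)\ge\epsilon$ w.h.p.~along it. This again contradicts \eqref{eq:positive}.

\medskip\noindent\emph{Step 3. {\rm(D)} implies {\rm(U)} for $Q_n$ and $\calM$.}
By (D) and \eqref{eq:star}, $W_n+g_n\le-g_n^-/2+o_\proba(1)$ uniformly on $K$. Proposition \ref{prop:dec}(ii) then gives, uniformly on $K$,
\begin{equation}\label{eq:upper}
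\xi_n(t)+g_n(t)\le\sum_{j\le\ell}\gamma_j\ind{t\in\wh R_{n,j}}-\frac{g_n^-(t)}2+e_\ell+o_\proba(1).
\end{equation}
By \eqref{eq:usc}, the sum is at most $\calM(K)$ for all large $n$. Letting $\ell\to\infty$ proves (U).

In view of Lemma \ref{lem:UL}, it remains to show that (L) is equivalent to (I) when (D) holds. Put $F_{n,J}:=\{t\in\wh R_{n,J}:g_n(t)\ge-\epsilon\}$. By \eqref{eq:usc}, the indicators of $F_{n,J}$ and $\calR_J$ satisfy (U). So, by Lemma \ref{lem:UL} again, (I) is equivalent to
\begin{equation}\label{eq:Iprime}
\proba(\calR_J\cap G\ne\emptyset,\ F_{n,J}\cap G=\emptyset)\to0
\end{equation}
for all $G\in\calG_0$, $\epsilon>0$ and nonempty finite $J$. It is also equivalent to the same statement for the sets $J=[\ell]$ only.

\medskip\noindent\emph{Step 4. {\rm(I)} implies {\rm(L)}.}
Fix $J\ne\emptyset$. When $F_{n,J}\cap G\ne\emptyset$, let $t_n$ be its leftmost point. By \eqref{eq:star} and Proposition \ref{prop:dec}(iii), $\xi_n(t_n)+g_n(t_n)\ge\gamma_J-\epsilon-o_\proba(1)$. With \eqref{eq:Iprime}, this gives
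\[
\proba(\calR_J\cap G\ne\emptyset,\ Q_n(G)<\gamma_J-2\epsilon)\to0.
\]
The same is trivially true for $J=\emptyset$. Since $\calM(G)$ is the supremum of the countably many $\gamma_J$ with $\calR_J\cap G\ne\emptyset$, (L) follows.

\medskip\noindent\emph{Step 5. {\rm(L)} implies {\rm(I)}.}
Let $A_n$ be the event in \eqref{eq:Iprime} for $J=[\ell]$, and let $B:=\{\gamma_\ell>\epsilon,\ e_\ell<\epsilon/4\}$. These events are independent, and $\proba(B)>0$ by \eqref{eq:positive}. On $A_n$, each $t\in T_n\cap G$ either misses one of $\wh R_{n,1},\dots,\wh R_{n,\ell}$ or has $g_n^-(t)>\epsilon$. Hence, by \eqref{eq:upper}, on $A_n\cap B$,
\[
Q_n(G)\le\gamma_{[\ell]}-\frac\epsilon2+\frac\epsilon4+o_\proba(1)\le\calM(G)-\frac\epsilon4+o_\proba(1).
\]
So (L) forces $\proba(A_n)\proba(B)\to0$. This proves (a) and (b).

\medskip
For the last assertion, note that all the versions of the empirical sup-measure mentioned there have the same positive part, except that restricting the centered model to covered points removes values $-d_np_n(t)$. Consider first the versions with positive part $Q_n$. Under the extra hypothesis, $\calM(G)>0$ almost surely for all $G\in\calG_0$, so (U) and (L) pass from $Q_n$ to each of them. The converse follows from the continuity of $m\mapsto m^+$.

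For the restricted centered model, the upper bounds above remain valid, and the points used in Step 4 are covered w.h.p. Only Step 1 needs a comment, since the points $t_n$ used there might be uncovered. By \eqref{eq:vd} and Karamata's theorem this matters only if $\alpha\ge2$, $\esp X\ne0$ and $m_n>n^{c_0/2}$; otherwise $d_np_n\to0$ on $K$, so a point with $\xi_n(t_n)\ge\epsilon$ is covered. In that remaining case $|d_n|\le Cm_nn^{-c}$. The probability that some $t\in T_n$ with $|d_n|p_n(t)\ge\epsilon$ is uncovered is then at most $(n+1)\exp(-\epsilon n^c/C)\to0$. So again, w.h.p.~all points with $\xi_n(t)\ge\epsilon$ are covered, and Step 1 applies. \qed

\subsection{Proof of Proposition \ref{prop:decay}}
Replacing $q_n$ by $\min\{q_n,(\log n)^{-3}\}$ preserves the hypothesis. Let $m_n:=\lfloor\log n/(2\log(1/q_n))\rfloor$, which tends to infinity. Let $B_j$ be i.i.d.~Bernoulli variables with parameter $\epsilon$, independent of the rewards. Since $\alpha\ge1$, $\sum_j\gamma_jB_j=\infty$ almost surely. Convergence of the upper order statistics therefore gives
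\begin{equation}\label{eq:div}
\frac1{a_n}\sum_{j\le m_n}X_j^+B_j\to\infty\quad\text{in probability}
\end{equation}
for each fixed $\epsilon>0$. Hence \eqref{eq:div} also holds for some sequence $\epsilon=\epsilon_n\to0$.

If $B_j=0$, let $R_{n,j}$ be a uniform point of $T_n$. If $B_j=1$, let it contain each point of $T_n$ independently with probability $q_n$. Then \eqref{eq:inter} holds, and $p_n(E)\le q_n$ for large $n$. Both $|d_n|$ and $v_n^2$ are at most $m_n$, so (I), (D) and (G) follow from \eqref{eq:w}.

Condition on the rewards, the $B_j$ and the singletons. At least $cn$ points of $T_n\cap G$ avoid the singletons. Each of them, independently and with probability at least $q_n^{m_n}\ge n^{-1/2}$, lies in exactly those $R_{n,j}$ with $B_j=1$ and $X_j>0$. So w.h.p.~one of them does, and \eqref{eq:div} finishes the proof. \qed

\section{The phase transition}\label{sec:phase}

Let $\alpha\ge1$ in this section. Let $\rho_n(s,t):=\proba(s,t\in R_n)/\sqrt{p_n(s)p_n(t)}$ be the correlation function of $Z_n$.

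\begin{Assump}\label{ass:2}
Assumption \ref{ass:1} and \eqref{eq:inter} hold, together with the following.
\begin{enumerate}[(i)]
\item There are $q_n>0$ and a continuous $h:E\to(0,\infty)$ such that $\max_K|p_n/q_n-h|\to0$ for all $K\in\calK$.
\item There is $\rho\in[0,1)$ such that, for each $K\in\calK$, some $\bar\rho<1$ and all large $n$,
\[
\rho\le\rho_n(s,t)\le\min\big\{\bar\rho,\ \rho+C(n|s-t|)^{-c}\big\}\quad\text{for distinct }s,t\in T_n\cap K.
\]
\item There are $1=D_0\ge D_1\ge\dots\ge0$ such that, for all $\ell\in\N$ and $\epsilon>0$,
\begin{gather*}
\proba\big(|R_{n,[\ell]}\cap K|>n^{D_\ell+\epsilon}\big)\to0,\\
\proba\big(R_{n,[\ell]}\cap G\ne\emptyset,\ |R_{n,[\ell]}\cap G'|<n^{D_\ell-\epsilon}\big)\to0,
\end{gather*}
whenever $K\in\calK$ and $G,G'\in\calG_0$ satisfy $\overline G\subset G'$ and $\overline{G'}\subset(0,1)$.
\end{enumerate}
\end{Assump}

The regime is determined by
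\[
\lambda_n:=d_nq_n,\qquad\theta_n:=v_n\sqrt{2(1-\rho)q_n\log n}.
\]
For large $\theta_n$ we use the standardized model
\[
M_n^{\rm s}(\cdot):=\max_{t\in\cdot,\ p_n(t)>0}\frac{\xi_n(t)}{v_n\sqrt{p_n(t)}}.
\]
Let $\sfN$ be standard normal, and define $z_n$ by $n\proba(\sfN>z_n)=1$. Let $U_j$ be i.i.d.~uniform on $[0,1]$, independent of $\{\Gamma_j\}$.

\begin{Thm}\label{thm:phase}
Let Assumption \ref{ass:2} hold.
\begin{enumerate}[\rm(a)]
\item If $\theta_n\to\theta\in[0,\infty)$, then $M_n^{\rm c}/a_n\weakto\calM^{0,\theta}$. If also $\lambda_n\to\lambda\in\R$, then $M_n/a_n\weakto\calM^{\lambda,\theta}$.
\item If $\theta_n\to\infty$, then
\begin{align*}
\sqrt{2\log n}\,\big(M_n^{\rm s}(\cdot)-z_n\big)&\weakto\sup_{j:\,U_j\in\cdot}(-\log\Gamma_j)&&\text{if }\rho=0,\\
M_n^{\rm s}(\cdot)-\sqrt{2(1-\rho)\log n}&\weakto\sqrt\rho\,\sfN&&\text{if }\rho>0.
\end{align*}
The last limit is the sup-measure of a random constant function.
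\end{enumerate}
\end{Thm}

Every sequence $m_n\to\infty$ is covered, after passing to a subsequence along which $\theta_n$ converges in $[0,\infty]$. The criterion of Theorem \ref{thm:iff} also becomes explicit.

\begin{Coro}\label{cor}
Let Assumption \ref{ass:2} hold and $\proba(\calR\ne\emptyset)>0$. Then $M_n^+/a_n\weakto\calM$ if and only if $\lambda_n\to0$ and $\theta_n\to0$.
\end{Coro}

\subsection{Proofs of Theorem \ref{thm:phase} and Corollary \ref{cor}}
The maximum of the small rewards over a set is governed by its cardinality. For nonempty $A\subset T_n$, put $\kappa_n(A):=\log|A|/\log n$.

\begin{Lem}\label{lem:width}
Let $K\in\calK$. Uniformly over nonempty $A\subset T_n\cap K$,
\[
\theta_n\sqrt{\kappa_n(A)\min_Ah}-o(\theta_n)\le v_n\omega_n(A)\le\theta_n\sqrt{\kappa_n(A)\max_Ah}+o(\theta_n).
\]
If $A$ is random and independent of $W_n$, then on $\{A\ne\emptyset\}$ the same bounds hold for $\max_AW_n$, with error $o_\proba(1+\theta_n)$.
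\end{Lem}
\begin{proof}
Let $\sfN,\sfN_t$ be independent standard normal variables. We use the Sudakov--Fernique inequality: a centered Gaussian vector with larger mean square increments has a larger expected maximum. Comparing $Z_n$ with $\sqrt{p_n(t)}(\sqrt\rho\,\sfN+\sqrt{1-\rho}\,\sfN_t)$ gives
\[
\omega_n(A)\le\sqrt{\max_Ap_n}\,\Big(1+\sqrt{2(1-\rho)\log|A|}\Big).
\]
For the lower bound, let $L:=\lceil\log n\rceil$. Choose $A'\subset A$ with spacings at least $L/n$ and $|A'|\ge|A|/L$. For distinct $s,t\in A'$, $\esp(Z_n(s)-Z_n(t))^2\ge2(1-\rho-o(1))\min_Ap_n$. Hence
\[
\omega_n(A)\ge\sqrt{(1-\rho-o(1))\min_Ap_n}\ \esp\max_{t\in A'}\sfN_t.
\]
The last expectation is $\sqrt{2\log|A'|}+O(1)$, which proves the first claim. The second follows from \eqref{eq:conc} by conditioning on $A$, since $s_n\le C\theta_n/\sqrt{\log n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phase}(a)]
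In both statements we study $\xi_n+g_n$, where $g_n-\lambda h\to0$ uniformly on compact sets; in the first one $g_n=0$ and $\lambda=0$. We check (U) and (L) for its sup-measure $Q_n$ and $\calM^{\lambda,\theta}$.

Write $K$ as a finite union of compact sets $K_i$ on which $\lambda h$ and $\theta\sqrt h$ oscillate by at most $\epsilon$. Fix $\ell$ and $J\subset[\ell]$. By \eqref{eq:usc}, for large $n$ the set $\wh R_{n,J}\cap K_i$ is empty unless there is a point $t\in\calR_J\cap K_i$. In that case, Lemma \ref{lem:width} and Assumption \ref{ass:2}(iii) give
\[
\max_{\wh R_{n,J}\cap K_i}(W_n+g_n)\le\lambda h(t)+\theta\sqrt{D_{|J|}h(t)}+2\epsilon+o_\proba(1).
\]
By Proposition \ref{prop:dec}(ii), $Q_n(K)\le\calM^{\lambda,\theta}(K)+2\epsilon+e_\ell+o_\proba(1)$. This proves (U).

For (L), fix $G\in\calG_0$ and a finite $J$. Take open intervals $G_1,G_2$ with rational endpoints such that $\overline{G_1}\subset G_2$ and $\overline{G_2}\subset G\cap(0,1)$. On $\{\calR_J\cap G_1\ne\emptyset\}$, the set $\wh R_{n,J}$ hits $G_1$ outside an event of vanishing probability, by \eqref{eq:inter} and \eqref{eq:Iprime} with $F_{n,J}=\wh R_{n,J}$. Hence $\kappa_n(\wh R_{n,J}\cap G_2)\ge D_{|J|}-o_\proba(1)$ there. Apply Lemma \ref{lem:width}, and Proposition \ref{prop:dec}(iii) at the leftmost maximizer of $W_n$ on $\wh R_{n,J}\cap G_2$. On the same event,
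\[
Q_n(G)\ge\gamma_J+\inf_{G_2}\lambda h+\theta\sqrt{D_{|J|}\inf_{G_2}h}-o_\proba(1).
\]
The function $h$ is continuous, and almost surely no $\calR_j$ contains $0$ or $1$. So the supremum of these countably many lower bounds is $\calM^{\lambda,\theta}(G)$, and (L) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phase}(b)]
All intervals are continuity sets of both limits. It therefore suffices to prove joint convergence on finitely many intervals $G_1,\dots,G_k\in\calG_0$ \cite{OTV,V}. Fix $x_1,\dots,x_k\in\R$. Put $A:=\bigcup_iG_i$, $K:=\overline A$ and $x(t):=\min\{x_i:t\in G_i\}$. Let
\[
y_n(t):=\begin{cases}z_n+x(t)/\sqrt{2\log n}&\text{if }\rho=0,\\ \sqrt{2(1-\rho)\log n}+x(t)&\text{if }\rho>0,\end{cases}\qquad f_n:=-v_n\sqrt{p_n}\,y_n.
\]
We need the limit of $P_n:=\proba(\max_A(\xi_n+f_n)\le0)$.

\medskip\noindent\emph{Reduction to the Gaussian process.}
Uniformly on $A$, $f_n=-\theta_n(\sqrt h+o(1))$. Let $H_n$ be as in Proposition \ref{prop:dec}(iv), so that $|H_n|\le n^{1-c}$ w.h.p. Split $K$ into finitely many pieces on each of which $(1-c)\max h<\min h$. By Lemma \ref{lem:width}, there is $c'>0$ such that w.h.p.~$W_n+f_n\le-c'\theta_n$ on $H_n\cap A$. Since $\max_K|\xi_n-W_n|$ is tight and $\theta_n\to\infty$, w.h.p.~$\xi_n+f_n<0$ there as well. Off $H_n$, the two processes differ by at most $Cn^{-c}$. Therefore
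\[
\proba\big(\max_A(W_n+f_n)\le-Cn^{-c}\big)-o(1)\le P_n\le\proba\big(\max_A(W_n+f_n)\le Cn^{-c}\big)+o(1).
\]
On $K$ we have $v_n\sqrt{p_n}\asymp s_n$, and $s_n\sqrt{\log n}\to\infty$. So $n^{-c}(1+s_n)=o(s_n/\log n)$. Apply \eqref{eq:gauss} to piecewise linear approximations of the indicator of a half-line, with ramps of width a small multiple of $s_n/\log n$. With $\wh Z_n:=Z_n/\sqrt{p_n}$, we get
\[
P_n^--o(1)\le P_n\le P_n^++o(1),\qquad P_n^\pm:=\proba\Big(\wh Z_n\le y_n\pm\frac1{\log n}\text{ on }T_n\cap A\Big).
\]

\medskip\noindent\emph{The case $\rho=0$.}
For independent variables, both probabilities would tend to $\exp(-\int_Ae^{-x(t)}dt)$, which is the required limit. The squared levels are at least $2\log n-2\log\log n$ for large $n$. By the normal comparison lemma \cite[Theorem 4.2.1]{LLR}, dependence changes $P_n^\pm$ by at most
\[
C(\log n)^2\sum_{s\ne t}\rho_n(s,t)\,n^{-2/(1+\rho_n(s,t))},
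\]
where $s,t$ range over $T_n\cap A$. Choose $0<\epsilon<2/(1+\bar\rho)-1$. The pairs with $n|s-t|\le n^\epsilon$ contribute at most $C(\log n)^2n^{1+\epsilon-2/(1+\bar\rho)}$. The other pairs have $\rho_n\le Cn^{-c\epsilon}$ and contribute at most $C(\log n)^2n^{-c\epsilon}$. Both bounds tend to zero.

\medskip\noindent\emph{The case $\rho>0$.}
By Slepian's inequality \cite[Section 4.2]{LLR}, $P_n^\pm$ is at least the corresponding probability for $\sqrt\rho\,\sfN+\sqrt{1-\rho}\,\sfN_t$. For an upper bound, keep only every $L_n$-th point of $T_n$. Here $L_n$ is a power of $\log n$, chosen so that the remaining correlations are at most $\rho_n':=\rho+(\log n)^{-2}$. Then compare with $\sqrt{\rho_n'}\,\sfN+\sqrt{1-\rho_n'}\,\sfN_t$. On the full lattice and on the thinned one, the maximum of $\sfN_t$ over $G_i$ is $\sqrt{2\log n}+o_\proba(1)$. So both bounds tend to $\proba(\sqrt\rho\,\sfN\le\min_ix_i)$.
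\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Sufficiency follows from Theorem \ref{thm:phase}(a). For necessity, take $K\in\calK$ whose interior is hit by $\calR$ with positive probability. Condition (D) gives $\lambda_n^+\to0$. If $\lambda_n\le-c$ along a subsequence, then for small $\epsilon$ the set in (I) eventually misses $K$, which contradicts (I) for $\ell=1$. So $\lambda_n\to0$.

If $\alpha<2$, then $v_n$ is bounded and $\theta_n\to0$. If $\alpha\ge2$ and $\esp X\ne0$, then $\theta_n\to0$ by \eqref{eq:vd}. If $\alpha\ge2$ and $\esp X=0$, then $v_nw_n(K)\ge c\theta_n$ by Lemma \ref{lem:width}, and (G) applies.
\end{proof}

For the tails in \eqref{eq:table} we have $a_n\asymp m_n^{1/\alpha}$. Then $|d_n|\asymp\log m_n$ in the third row, $|d_n|\asymp m_n^{1-1/\alpha}$ in the fourth, and $d_n$ is bounded in the others. Also $v_n^2\asymp\log m_n$ for $\alpha=2$, and $v_n^2\asymp m_n^{1-2/\alpha}$ for $\alpha>2$. The table thus follows from Corollary \ref{cor} and \eqref{eq:vd}, and from Theorem \ref{thm:iff} for $\alpha<1$.

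\section{Examples}\label{sec:ex}

We verify Assumption \ref{ass:2} for the sets of \cite[Section 4]{W}, with Lebesgue control measure in the first two examples. In each case \eqref{eq:inter} is known: see \cite[Section 4]{W} and, for the shifted sets, \cite[Section 5]{SW}. The decay of $p_n$ will be clear from the formulas below, so Assumption \ref{ass:1} holds by Remark \ref{rem:iff}(i). Each $\calR$ hits every $G\in\calG_0$ with positive probability, so no positive parts are needed.

\subsection{Independently scattered random sup-measures}
Let $E=[0,1]$, and let $R_n$ be a uniform point of $T_n$. Then $q_n=1/(n+1)$, $h=1$, $\rho=0$, and $D_\ell=0$ for $\ell\ge1$. The critical limit is $\calM^{0,\theta}=\calM\vee\theta$ on nonempty sets.

\subsection{Karlin random sup-measures}
Let $E=[0,1]$ and $\beta\in(0,1)$. Let $R_n$ consist of $N_\beta$ independent uniform points of $T_n$, where $N_\beta$ is independent of the points and $\esp z^{N_\beta}=1-(1-z)^\beta$. The limit $\calM$ is the random sup-measure of \cite{DW1}.

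A set of $k$ lattice points is hit with probability $(k/(n+1))^\beta$. Taking $k=1,2$ gives $q_n=(n+1)^{-\beta}$, $h=1$, and $\rho_n(s,t)=2-2^\beta=:\rho$ for $s\ne t$. Since $|R_n|$ is tight, $D_\ell=0$ for $\ell\ge1$. The critical limit is again $\calM\vee\theta$. Here $\rho>0$, so the limit beyond the threshold is Gaussian.

\subsection{Stable-regenerative random sup-measures}
Let $\tau\ni0$ be the set of renewal times for an aperiodic step $Y\in\N$. Assume that $\overline F(k):=\proba(Y>k)$ is regularly varying with index $-\beta\in(-1,0)$, and that $\proba(Y=k)\le C\overline F(k)/k$. By \cite{Don}, $u(k):=\proba(k\in\tau)$ is regularly varying with index $\beta-1$. Since $u(k)\le1-\overline F(k)$ and $u(k)\to0$, we have $\sup_{k\ge1}u(k)<1$. There are three models. Below, $k<l$.

\begin{itemize}
\item \emph{Standard.} Here $E=(0,1]$ and $R_n=(\tau/n)\cap E$. We have $q_n=u(n)$, $h(t)=t^{\beta-1}$, and $\rho_n(k/n,l/n)=u(l-k)\sqrt{u(k)/u(l)}$.

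\item \emph{Shifted.} Here $E=[0,1]$ and $R_n=((\Delta_n+\tau)/n)\cap E$. The independent delay has law $\proba(\Delta_n=k)=q_n\overline F(k)$ for $0\le k\le n$, where $q_n:=1/\sum_{k=0}^n\overline F(k)$. The last-renewal identity $\sum_{i=0}^k\overline F(i)u(k-i)=1$ gives $p_n\equiv q_n$. So $h=1$ and $\rho_n(k/n,l/n)=u(l-k)$.

\item \emph{Pinned.} Here $E=(0,1)$, and $R_n$ is $(\tau/n)\cap E$ conditioned on $n\in\tau$. We have $p_n(k/n)=u(k)u(n-k)/u(n)$, so $q_n=u(n)$ and $h(t)=(t(1-t))^{\beta-1}$. Moreover,
\[
\rho_n(k/n,l/n)=u(l-k)\sqrt{\frac{u(k)u(n-l)}{u(l)u(n-k)}}.
\]
\end{itemize}
On compact sets the square roots are bounded, and they tend to $1$ uniformly when $l-k$ stays bounded. So parts (i) and (ii) of Assumption \ref{ass:2} hold with $\rho=0$.

\begin{Prop}
In all three models, Assumption \ref{ass:2}{\rm(iii)} holds with $D_\ell=(1-\ell(1-\beta))^+$.
\end{Prop}
\begin{proof}
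We have $\esp|R_{n,[\ell]}\cap K|\le Cnq_n^\ell=n^{1-\ell(1-\beta)+o(1)}$, so the upper bound follows from Markov's inequality. The lower bound is trivial if $D_\ell=0$. Assume then that $0<\epsilon<D_\ell$.

Consider first the standard and shifted models. After their first common point in $nG$, the $\ell$ renewal processes start afresh. Their common points form a renewal process with mass function $u^\ell$. Let $Y'$ be its step. The last-renewal identity gives
\[
\proba(Y'>k)\le\Big(\sum_{i=0}^ku(i)^\ell\Big)^{-1}=k^{-D_\ell+o(1)}.
\]
Choose $\delta>0$ with $G+[0,\delta]\subset G'$, and let $N:=\lceil n^{D_\ell-\epsilon}\rceil$. The probability that the next $N$ steps have total length at least $\delta n$ is at most
\[
\frac{N\,\esp(Y'\wedge\delta n)}{\delta n}\le n^{-\epsilon+o(1)}.
\]
This proves the lower bound.

For the pinned model, choose $b<1$ with $G'\subset[0,b]$, and put $n':=\lfloor bn\rfloor$. It suffices to show that the pinned law of $\tau\cap[0,n']$ has a density bounded uniformly in $n$ with respect to the unconditioned law. If $k$ is the last renewal in $[0,n']$, this density is
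\[
\frac1{u(n)}\sum_{l=n'+1}^n\frac{\proba(Y=l-k)}{\overline F(n'-k)}\,u(n-l).
\]
For $l\le(n+n')/2$ we have $u(n-l)\le Cu(n)$, and the fractions inside the sum add up to at most one. For larger $l$ we have $\proba(Y=l-k)\le C\overline F(n'-k)/n$, and $\sum_{i\le n}u(i)\le Cnu(n)$ by Karamata's theorem. So the density is bounded.
\end{proof}

Theorem \ref{thm:phase} and Corollary \ref{cor} therefore apply to all three models. For the shifted one, $\calM^{0,\theta}$ is \eqref{eq:intro}. Its value on any interval has an atom at $\theta$, because $J=\emptyset$ attains the supremum whenever $r\gamma_1<\theta(1-\sqrt\beta)$.

\end{document}
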